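\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\leK}{\leq_{\mathrm{K}}}

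\begin{document}

\title{Squares, filters, and spectra of ascent paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson and L\"ucke proved that $\square(\kappa)$ yields a $\kappa$-Aronszajn tree with a $\lambda$-ascent path for each infinite regular $\lambda<\kappa$. We determine which ascent paths such a tree can be made to contain and to omit. From $\square(\kappa)$ alone, we construct, for every free filter $\calF$ on $\kappa$ with at most $\kappa$ generators, a $\kappa$-Aronszajn tree that has an ascent path with respect to a narrow filter $\calG$ exactly when $\calG$ lies above $\calF$ in the Kat\v{e}tov order. This leads to a characterization of the sets of regular cardinals that occur as the set of widths of the narrow ascent paths through one $\kappa$-Aronszajn tree. Every set occurs if $\kappa^{<\kappa}=\kappa$, but in general there is an obstruction from pcf theory. We then show that an inaccessible cardinal $\kappa$ carries an Aronszajn tree with an ascent path of some width below $\kappa$ if and only if the narrow system property fails at $\kappa$. At $\aleph_2$, in contrast, this failure is consistent with the strong tree property.
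\end{abstract}

\maketitle

\section{Introduction}

A tree $\TTT$ of uncountable regular height $\kappa$ may have no cofinal branch and still contain a small system of nodes that behaves much like one. The standard example is due to Laver. For an infinite regular cardinal $\lambda<\kappa$, a \emph{$\lambda$-ascent path} through $\TTT$ consists of maps $b_\alpha$ from $\lambda$ to the $\alpha$-th level $\TTT(\alpha)$, one for each $\alpha<\kappa$, such that $\alpha<\beta$ implies $b_\alpha(i)<_\TTT b_\beta(i)$ for all sufficiently large $i<\lambda$. Such paths are obstructions to specializing a tree, and they produce branches in its reduced powers. The main theorem of Lambie-Hanson and L\"ucke \cite[Theorem 1.1]{LL} derives a $\kappa$-Aronszajn tree with a $\lambda$-ascent path from Todor\v{c}evi\'c's principle $\square(\kappa)$.

Several related results are known. L\"ucke \cite[Lemma 4.5]{Lu} showed that $\square(\kappa)$ also gives a $\kappa$-Aronszajn tree with no $\lambda$-ascent path for any $\lambda$ with $\lambda^+<\kappa$. Lambie-Hanson and Rinot \cite{KF1,KF3} connected ascent paths with unbounded subadditive colorings, obtained such colorings from a weakening of $\square(\kappa)$, and studied associated trees that omit ascent paths of all cofinalities but one. Brodsky and Rinot \cite{BR1,BR2} considered ascent paths with respect to general filters, and built Souslin trees that contain or omit various paths from hypotheses that include $\diamondsuit(\kappa)$. Paths with respect to filters also arise from indecomposable ultrafilters and from intersection models \cite{LRZ,RYY}. In the other direction, square sequences of width two do not suffice to produce Aronszajn trees with ascent paths (see \cite{Sh} and \cite[Section 5]{LL}).

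Our main result gives exact control over the paths through the tree, with no assumption beyond $\square(\kappa)$. All filters in this paper are proper. If $\calG$ is a filter on a set $Y$, then a \emph{$\calG$-ascent path} through $\TTT$ is a sequence $\seq{b_\alpha:Y\to\TTT(\alpha)}{\alpha<\kappa}$ with
\[
\Set{y\in Y}{b_\alpha(y)<_\TTT b_\beta(y)}\in\calG
\]
for all $\alpha<\beta<\kappa$. Laver's notion is the case of the filter $\calB_\lambda$ of cobounded subsets of $\lambda$. A filter is \emph{free} if it has empty intersection, and \emph{$\kappa$-generated} if it has a base of size at most $\kappa$. A set $Y$, or a filter on $Y$, is \emph{narrow} if $Y$ is finite or $|Y|^+<\kappa$. For filters $\calF$ on $I$ and $\calG$ on $Y$, the \emph{Kat\v{e}tov order} is defined by letting $\calF\leK\calG$ if some $k:Y\to I$ satisfies $k^{-1}[A]\in\calG$ for all $A\in\calF$.

\begin{theorem}\label{thm:main}
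Let $\kappa$ be an uncountable regular cardinal such that $\square(\kappa)$ holds, and let $\calF$ be a free, $\kappa$-generated filter on a set of size at most $\kappa$. Then there is a $\kappa$-Aronszajn tree $\TTT$ with the following properties:
\begin{enumerate}
\item $\TTT$ has an $\calF$-ascent path.
\item If $\calG$ is a narrow filter, then $\TTT$ has a $\calG$-ascent path if and only if $\calF\leK\calG$.
\end{enumerate}
\end{theorem}

Clause (1) for $\calF=\calB_\lambda$ is the theorem of Lambie-Hanson and L\"ucke. If $\calF$ is the cofinite filter on $\kappa$, we get one Aronszajn tree that has a $\calG$-ascent path for every free filter $\calG$ on a set of size at most $\kappa$. If $\calF$ is an ultrafilter, we get a tree whose reduced power by a narrow ultrafilter $\calU$ has a cofinal branch exactly when $\calU$ is Rudin--Keisler above $\calF$. Freeness is necessary for (1), every ascent path is an ascent path for a $\kappa$-generated filter, and narrowness cannot be relaxed in (2); see Lemma \ref{lem:basic} and Proposition \ref{prop:range}.

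Theorem \ref{thm:main} allows us to decide which combinations of widths are possible. Let $R_\kappa$ be the set of infinite regular $\lambda$ with $\lambda^+<\kappa$, and define the \emph{spectrum} of $\TTT$ by
\[
\Spec(\TTT)=\Set{\lambda\in R_\kappa}{\TTT\text{ has a $\lambda$-ascent path}}.
\]
Call $A\subseteq R_\kappa$ \emph{admissible} if there is $P\subseteq\prod A$ of size at most $\kappa$ with the following property: whenever the order type of $B\subseteq A$ belongs to $R_\kappa\setminus A$ and $g\in\prod B$, there is $f\in P$ with $g(\lambda)<f(\lambda)$ for cofinally many $\lambda\in B$.

\begin{theorem}\label{thm:spec}
The spectrum of every tree of uncountable regular height $\kappa$ is admissible. If $\square(\kappa)$ holds, then every admissible subset of $R_\kappa$ is the spectrum of a $\kappa$-Aronszajn tree.
\end{theorem}

One might expect every subset of $R_\kappa$ to be a spectrum. This is often so, but it can fail at successors of singular cardinals.

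\begin{corollary}\label{cor:spec}
Assume that $\square(\kappa)$ holds.
\begin{enumerate}
\item If $\kappa<\aleph_\omega$ or $\kappa^{<\kappa}=\kappa$, then every subset of $R_\kappa$ is the spectrum of a $\kappa$-Aronszajn tree.
\item If $\kappa=\aleph_{\omega+1}$, then $A\subseteq R_\kappa$ is such a spectrum if and only if $\aleph_0\in A$ or $\cof(\prod A)\leq\aleph_{\omega+1}$. In particular, if $\aleph_\omega$ is a strong limit, then all subsets of $R_\kappa$ are spectra if and only if $2^{\aleph_\omega}=\aleph_{\omega+1}$.
\end{enumerate}
\end{corollary}

There is also a classification for all narrow filters at once. The \emph{sum} of a nonempty family of filters $\calF_x$ on disjoint sets $I_x$ is the filter of all $A\subseteq\bigcup_x I_x$ with $A\cap I_x\in\calF_x$ for every $x$. The arithmetic hypothesis below holds at inaccessible cardinals, and at all regular cardinals under GCH. We will see that it cannot be omitted.

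\begin{theorem}\label{thm:filters}
Assume that $\square(\kappa)$ holds and that $\kappa^\theta=\kappa\geq 2^{2^\theta}$ for every infinite $\theta$ with $\theta^+<\kappa$. The following are equivalent for a class $\KK$ of narrow filters:
\begin{enumerate}
\item There is a $\kappa$-Aronszajn tree $\TTT$ such that $\KK$ is the class of narrow filters $\calG$ for which $\TTT$ has a $\calG$-ascent path.
\item All members of $\KK$ are free, and $\KK$ contains every narrow filter that is Kat\v{e}tov above a member of $\KK$ or is a sum of members of $\KK$.
\end{enumerate}
\end{theorem}

In the second half of the paper, we ask how far the hypothesis $\square(\kappa)$ can be weakened if we only want an ascent path of some width. A path of width $\lambda\in R_\kappa$ through an Aronszajn tree is an instance of L\"ucke's \emph{ascending paths} \cite{Lu}, and these are instances of the \emph{narrow systems} of Magidor and Shelah \cite{MS}. Hence a necessary condition is the failure of the \emph{narrow system property} of \cite{LH1}. (The definitions are in Section \ref{sec:basic}.) Neither of the weaker notions mentions a filter. We prove in ZFC that a filter can nevertheless be recovered.

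\begin{theorem}\label{thm:ascending}
Let $\theta$ be an infinite cardinal and let $\kappa>(2^\theta)^+$ be regular.
\begin{enumerate}
\item A tree of height $\kappa$ has a $\theta$-ascending path if and only if it has a $\calU$-ascent path for some ultrafilter $\calU$ on $\theta$.
\item If some $\kappa$-system of width $\theta$ has no cofinal branch, then there is an unbounded subadditive coloring $c:[\kappa]^2\to\lambda$ for some infinite regular $\lambda\leq 2^\theta$.
\end{enumerate}
\end{theorem}

Clause (2) is a converse to the known passage from colorings to systems (see \cite{LH1,KF3}). At inaccessible cardinals, it identifies the optimal hypothesis.

\begin{corollary}\label{cor:inacc}
Let $\kappa$ be strongly inaccessible. There is a $\kappa$-Aronszajn tree with a $\lambda$-ascent path for some infinite regular $\lambda<\kappa$ if and only if the narrow system property fails at $\kappa$.
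\end{corollary}

The width $\lambda$ cannot be prescribed here: by \cite[Section 4]{RYY}, a single regular cardinal can be the only width that occurs. We will show that Theorem \ref{thm:ascending}(1) can fail for $\kappa=(2^\theta)^+$ (Theorem \ref{thm:sharp}). Our last result shows that Corollary \ref{cor:inacc} can fail at $\aleph_2$.

\begin{theorem}\label{thm:TP}
Let $\lambda<\kappa$ be infinite regular cardinals with $\kappa=\kappa^{<\kappa}=2^{\aleph_0}$, and suppose that $\Add(\kappa,1)$ forces the tree property at $\kappa$. Then some cofinality-preserving forcing extension satisfies the following statements:
\begin{enumerate}
\item The tree property holds at $\kappa$.
\item There is a tree of height $\kappa$ with a $\lambda$-ascent path and no cofinal branch.
\end{enumerate}
The same holds with the strong tree property in both the hypothesis and (1).
\end{theorem}

For $\kappa=\aleph_2$, the hypothesis can be forced from a weakly compact cardinal \cite[Section 4.2]{LL}. Its strong version follows from PFA, since PFA implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, implies the strong tree property at $\aleph_2$ \cite{We}, and is preserved by $\Add(\aleph_2,1)$ \cite{KY}. Taking $\lambda=\aleph_0$, we see that the strong tree property at $\aleph_2$ does not imply the narrow system property. Whether this implication holds is recorded as open by Adkisson \cite{Ad}.

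\section{Filters and ascent paths}\label{sec:basic}

From now on, $\kappa$ is an uncountable regular cardinal. A \emph{$\kappa$-tree} has height $\kappa$ and levels of size less than $\kappa$, and it is \emph{Aronszajn} if it has no cofinal branch. For a set $C$ of ordinals, $\acc(C)$ is the set of nonzero $\gamma\in C$ with $\gamma=\sup(C\cap\gamma)$. We write $E^\kappa_\sigma$ and $E^\kappa_{\geq\sigma}$ for the sets of limit ordinals below $\kappa$ of cofinality $\sigma$ and of cofinality at least $\sigma$.

\begin{lemma}\label{lem:basic}
Let $\TTT$ be a tree of height $\kappa$, and let $\KK$ be the class of all filters $\calG$ such that $\TTT$ has a $\calG$-ascent path.
\begin{enumerate}
\item $\KK$ is closed upwards under $\leK$ and closed under sums.
\item Every member of $\KK$ has a $\kappa$-generated subfilter in $\KK$.
\item If $\TTT$ has a cofinal branch, then $\KK$ contains all filters. Otherwise, all members of $\KK$ are free.
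\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compose the maps $b_\alpha$ with a witness to $\calF\leK\calG$, or take the levelwise union of paths with disjoint domains. For (2), use the filter generated by the sets $\Set{y}{b_\alpha(y)<_\TTT b_\beta(y)}$. For (3), note that a cofinal branch gives a path of constant maps, and that a point $y\in\bigcap\calG$ gives the cofinal branch $\Set{b_\alpha(y)}{\alpha<\kappa}$.
\end{proof}

The filters $\calB_\omega$ and $\calB_\kappa$ are free and $\kappa$-generated. The next observation therefore shows that Theorem \ref{thm:main}(2) cannot be extended to the filters on any set that is not narrow.

\begin{proposition}\label{prop:range}
If $Y$ is not narrow, then there is a filter $\calG$ on $Y$ such that every $\kappa$-tree has a $\calG$-ascent path, although one of $\calB_\omega\leK\calG$ and $\calB_\kappa\leK\calG$ fails.
\end{proposition}

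\begin{proof}
If $|Y|\geq\kappa$, assume that $\kappa\subseteq Y$ and let $\calG$ be generated by $\calB_\kappa$. Then $\calB_\omega\leK\calG$ fails. Given a $\kappa$-tree $\TTT$, pick $t_y\in\TTT(y)$ for $y<\kappa$, and choose $b_\alpha(y)\leq_\TTT t_y$ whenever $\alpha\leq y<\kappa$. This is a $\calG$-ascent path.

Otherwise $\kappa=|Y|^+$, so $\calB_\kappa\leK\calG$ fails for every filter $\calG$ on $Y$. By theorems of Keisler and Kunen \cite[Section 6.1]{CK}, there is an ultrafilter $\calG$ on $Y$ such that all ultrapowers by $\calG$ in a countable language are $\kappa$-saturated. Every $\kappa$-tree has a nonempty downward closed subtree in which each node has successors on all higher levels. In the ultrapower of this subtree, equipped with its order and the relation of having equal height, saturation lets us choose recursively an increasing sequence $\seq{[b_\alpha]}{\alpha<\kappa}$ with $b_\alpha:Y\to\TTT(\alpha)$.
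\end{proof}

\begin{definition}
Let $\theta$ be an infinite cardinal.
\begin{enumerate}
\item A \emph{$\kappa$-system of width $\theta$} consists of disjoint sets $\seq{X_\alpha}{\alpha<\kappa}$ of size at most $\theta$, called \emph{levels}, and a strict partial order on their union. We require that the predecessors of each point form a chain and lie on lower levels, and that for all $\alpha<\beta$ some point of $X_\alpha$ is below some point of $X_\beta$. A \emph{cofinal branch} is a chain of size $\kappa$.
\item The \emph{narrow system property} holds at $\kappa$ if every $\kappa$-system of a width $\theta$ with $\theta^+<\kappa$ has a cofinal branch.
\item A \emph{$\theta$-ascending path} through a tree $\TTT$ of height $\kappa$ is a $\kappa$-system of width $\theta$ with $X_\alpha\subseteq\TTT(\alpha)$, ordered by $<_\TTT$.
\item Let $\lambda$ be infinite and regular. A coloring $c:[\kappa]^2\to\lambda$ is \emph{subadditive} if
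\[
c(\alpha,\gamma)\leq\max\{c(\alpha,\beta),c(\beta,\gamma)\},\qquad
c(\alpha,\beta)\leq\max\{c(\alpha,\gamma),c(\beta,\gamma)\}
\]
whenever $\alpha<\beta<\gamma$. It is \emph{unbounded} if its values on $[U]^2$ are unbounded in $\lambda$ for every unbounded $U\subseteq\kappa$.
\end{enumerate}
\end{definition}

Systems are often allowed to carry $\theta$ many relations. This reduces to the definition above by taking one copy of each point for each relation.

The following construction is a variant of the trees associated with colorings in \cite{KF1}.

\begin{lemma}\label{lem:coloring}
Let $\lambda<\kappa$ be infinite and regular, and let $c:[\kappa]^2\to\lambda$ be unbounded and subadditive. Then there is a tree $\TTT(c)\subseteq{}^{<\kappa}\lambda$ of height $\kappa$ with a $\lambda$-ascent path and no cofinal branch.
\end{lemma}

\begin{proof}
Define $t^j_\beta:\beta\to\lambda$ by $t^j_\beta(\xi)=\max\{j,c(\xi,\beta)\}$, and let $\TTT(c)$ consist of all initial segments of these functions. Subadditivity gives $t^j_\alpha\subseteq t^j_\beta$ for $j\geq c(\alpha,\beta)$, so $b_\alpha(j)=t^j_\alpha$ defines a $\lambda$-ascent path. The union of a cofinal branch would take some value $j$ on an unbounded set $U$. For $\xi<\xi'$ in $U$, there would be $\beta>\xi'$ with $c(\xi,\beta),c(\xi',\beta)\leq j$, and hence $c(\xi,\xi')\leq j$. This contradicts unboundedness.
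\end{proof}

\section{Square sequences}

A \emph{$\square(\kappa)$-sequence} assigns a club $C_\delta\subseteq\delta$ to each $\delta\in\acc(\kappa)$, in such a way that $C_\gamma=C_\delta\cap\gamma$ for all $\gamma\in\acc(C_\delta)$, and no club $D\subseteq\kappa$ satisfies $D\cap\delta=C_\delta$ for all $\delta\in\acc(D)$. Write $\gamma\prec\delta$ for $\gamma\in\acc(C_\delta)$. The last requirement is equivalent to saying that no unbounded subset of $\kappa$ is linearly ordered by $\prec$.

Our first lemma is a form of a splitting result of Rinot \cite[Lemma 3.2]{Ri} that deals with arbitrarily high cofinalities simultaneously.

\begin{lemma}\label{lem:split}
If $\square(\kappa)$ holds, then there are a $\square(\kappa)$-sequence and a function $h:\acc(\kappa)\to\kappa$ with the following properties:
\begin{enumerate}
\item If $\gamma\prec\delta$, then $h(\gamma)=h(\delta)$.
\item For all $\nu<\kappa$ and all infinite regular $\sigma<\kappa$, the set $\Set{\delta\in E^\kappa_{\geq\sigma}}{h(\delta)=\nu}$ is stationary.
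\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $\square(\kappa)$-sequence. For $\xi,\eta<\kappa$ and infinite regular $\sigma<\kappa$, set
\[
S(\xi,\sigma,\eta)=\Set{\delta\in E^\kappa_{\geq\sigma}}{C_\delta\cap[\xi,\eta)=\emptyset}.
\]
We first find $\xi$ such that all the sets $S(\xi,\sigma,\eta)$ are stationary. Suppose that there is none, and choose $\sigma_\xi$ and $\eta_\xi$ with $S(\xi,\sigma_\xi,\eta_\xi)$ nonstationary. A pair that works for $\xi$ also works for all smaller ordinals. So if $\kappa$ is a successor cardinal, we may assume that $\sigma_\xi$ does not depend on $\xi$. Whether or not $\kappa$ is a successor, for every $\gamma<\kappa$ there is then a regular $\sigma<\kappa$ with $\sigma_\xi\leq\sigma$ for all $\xi<\gamma$.

Let $D$ be the club of limit ordinals closed under $\xi\mapsto\eta_\xi$. Given $\gamma'<\gamma$ in $D$, take $\sigma$ as above, and pick $\delta>\gamma$ in $E^\kappa_{\geq\sigma}$ outside the nonstationary set $\bigcup_{\xi<\gamma}S(\xi,\sigma_\xi,\eta_\xi)$. Then $C_\delta$ meets $[\xi,\eta_\xi)$ for all $\xi<\gamma$. Hence $\gamma',\gamma\in\acc(C_\delta)$, and so $\gamma'\prec\gamma$. Thus $D$ is linearly ordered by $\prec$, a contradiction.

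Fix such a $\xi$, and put $m(\delta)=\min(C_\delta\setminus\xi)$ for limit $\delta>\xi$. Let $B_\sigma$ be the set of values that $m$ takes on a stationary subset of $E^\kappa_{\geq\sigma}$. Fodor's lemma, applied to the sets $S(\xi,\sigma,\eta)$, shows that $B_\sigma$ is unbounded in $\kappa$. There are at most $\kappa$ sets $B_\sigma$, so some $\pi:\kappa\to\kappa$ maps each of them onto $\kappa$. For $\delta>\xi$, replace $C_\delta$ by $C_\delta\setminus\xi$ and set $h(\delta)=\pi(m(\delta))$. For $\delta\leq\xi$, keep $C_\delta$ and set $h(\delta)=0$. The new sequence is coherent and its relation $\prec$ is contained in the old one. It is therefore a $\square(\kappa)$-sequence, and (1) and (2) hold.
\end{proof}

Fix a sequence and a function $h$ as in Lemma \ref{lem:split}, and set $C_{\beta+1}=\{\beta\}$. Define $u_\beta:\beta\to\omega$ by recursion on $\beta<\kappa$:
\[
u_\beta(\xi)=\begin{cases}0&\text{if }\xi\in C_\beta,\\
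u_{\min(C_\beta\setminus\xi)}(\xi)+1&\text{otherwise.}\end{cases}
\]
Thus $u_\beta(\xi)+1$ is the number of steps in Todor\v{c}evi\'c's walk from $\beta$ to $\xi$ \cite{To}. Note that $C_\beta$ is the set of zeros of $u_\beta$, and that $\gamma\prec\beta$ implies $u_\gamma\subseteq u_\beta$. For $\delta\in\acc(\kappa)$, call a function $t$ with domain $\delta$ \emph{tame} if there are $\epsilon<\delta$ and $n<\omega$ such that $t(\xi)=u_\delta(\xi)+n$ for all $\xi\in[\epsilon,\delta)$.

\begin{lemma}\label{lem:tame}
If $\delta\in\acc(\kappa)$ and $\delta\leq\beta<\kappa$, then $u_\beta\restriction\delta$ is tame.
\end{lemma}

\begin{proof}
We use induction on $\beta$. If $\delta=\beta$ or $\delta\prec\beta$, then $u_\beta\restriction\delta=u_\delta$. Otherwise $C_\beta\cap\delta$ is bounded in $\delta$. With $\gamma=\min(C_\beta\setminus\delta)$, we then have $u_\beta(\xi)=u_\gamma(\xi)+1$ for all sufficiently large $\xi<\delta$.
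\end{proof}

We can now prove the main theorem. The recursion along the clubs $C_\delta$ is related to the construction of indexed squares in \cite[Section 3]{LL}, but we build the path directly and let it generate the tree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\calF$ is a filter on a set $I\subseteq\kappa$. Let $\seq{A_\nu}{\nu<\kappa}$ list a base of $\calF$, possibly with repetitions. For each $i\in I$, we define functions $v^i_\beta:\beta\to\omega$ by recursion on $\beta<\kappa$, maintaining that
\begin{equation}\label{eq:coh}
\gamma\prec\delta\quad\Longrightarrow\quad v^i_\gamma\subseteq v^i_\delta.
\end{equation}
Let $v^i_0=\emptyset$, and let $v^i_{\beta+1}$ extend $v^i_\beta$ by the value $0$. At $\delta\in\acc(\kappa)$, we distinguish three cases.

\smallskip\noindent\textbf{Case 1:} $i\notin A_{h(\delta)}$. Set $v^i_\delta=u_\delta$. Every $\gamma\prec\delta$ falls under the same case, so \eqref{eq:coh} holds.

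\smallskip\noindent\textbf{Case 2:} $i\in A_{h(\delta)}$ and $\acc(C_\delta)$ is unbounded in $\delta$. The functions $v^i_\gamma$ with $\gamma\prec\delta$ form a chain by \eqref{eq:coh}. Let $v^i_\delta$ be their union.

\smallskip\noindent\textbf{Case 3:} $i\in A_{h(\delta)}$ and $\acc(C_\delta)$ is bounded in $\delta$. Let $\gamma_0$ be $\max(\acc(C_\delta))$ if $\acc(C_\delta)\neq\emptyset$, and $\min(C_\delta)$ otherwise. Let $\seq{\gamma_n}{n<\omega}$ be the increasing enumeration of $C_\delta\setminus\gamma_0$. If the functions $v^i_{\gamma_n}$ form a chain, let $v^i_\delta$ be their union. Otherwise, take the least $n$ with $v^i_{\gamma_n}\not\subseteq v^i_{\gamma_{n+1}}$ and set
\[
v^i_\delta=v^i_{\gamma_n}\cup\bigl(u_\delta\restriction[\gamma_n,\delta)\bigr).
\]
In both situations $v^i_{\gamma_0}\subseteq v^i_\delta$, which gives \eqref{eq:coh}.

\begin{claim}\label{cl:filter}
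If $\alpha\leq\beta<\kappa$, then $E(\alpha,\beta)=\Set{i\in I}{v^i_\alpha\subseteq v^i_\beta}$ belongs to $\calF$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\beta$. Only the case of a limit ordinal $\beta=\delta>\alpha$ needs an argument. If $\acc(C_\delta)$ is unbounded in $\delta$, pick $\gamma\prec\delta$ above $\alpha$. Then $E(\alpha,\gamma)\subseteq E(\alpha,\delta)$ by \eqref{eq:coh}. Otherwise, pick $n$ with $\gamma_n\geq\alpha$, in the notation of Case 3. Then $E(\alpha,\delta)$ contains
\[
A_{h(\delta)}\cap E(\alpha,\gamma_n)\cap\bigcap_{m<n}E(\gamma_m,\gamma_{m+1}),
\]
which is in $\calF$ by the induction hypothesis.
\end{proof}

\begin{claim}\label{cl:limit}
If $i\in I$, $\delta\in\acc(\kappa)$ and $\delta\leq\beta<\kappa$, then $v^i_\beta\restriction\delta$ is tame or equal to $v^i_\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\beta>\delta$. In each case of the construction, either $v^i_\beta\restriction\delta=v^i_\gamma\restriction\delta$ for some $\gamma\in[\delta,\beta)$, or $v^i_\beta$ agrees with $u_\beta$ on a final segment of $\delta$. The claim follows by induction on $\beta$ and Lemma \ref{lem:tame}.
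\end{proof}

We now merge these functions into one tree. For $i\in I$ and $\beta<\kappa$, define $w^i_\beta:\beta\to\omega\cup\{-1\}$ by
\[
w^i_\beta(\xi)=\begin{cases}u_i(\xi)&\text{if }\xi<i,\\ -1&\text{if }\xi=i,\\ v^i_\beta(\xi)&\text{if }\xi>i.\end{cases}
\]
Let $\TTT$ be the set of all initial segments of the functions $w^i_\beta$, ordered by inclusion. By Claim \ref{cl:filter}, the maps $i\mapsto w^i_\beta$ form an $\calF$-ascent path through $\TTT$. This gives (1) and, by Lemma \ref{lem:basic}, the implication from right to left in (2).

Say that $t\in\TTT$ has \emph{label} $i$ if $t(i)=-1$. A node has at most one label, and it passes its label on to all nodes above it. Consider a node $t=w^i_\beta\restriction\delta$ with $\delta\in\acc(\kappa)$. If $i\geq\delta$, then $t=u_i\restriction\delta$ is tame. If $i<\delta$, then by Claim \ref{cl:limit} either $t$ is tame or $t=w^i_\delta$, and $w^i_\delta$ is tame when $i\notin A_{h(\delta)}$. Therefore:
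\begin{equation}\label{eq:level}
\text{every $t\in\TTT(\delta)$ is tame or equals $w^i_\delta$ for some $i\in A_{h(\delta)}\cap\delta$.}
\end{equation}
A tame node of height $\delta$ is determined by a proper initial segment and a natural number, and each node has countably many immediate successors. By induction, all levels have size less than $\kappa$. So $\TTT$ is a $\kappa$-tree.

For $\nu<\kappa$, let $\TTT_\nu$ be the downward closed set of all nodes that do not have a label in $A_\nu$.

\begin{claim}\label{cl:apart}
Let $\nu<\kappa$, let $\sigma<\kappa$ be infinite and regular, and let $X_\alpha\subseteq\TTT_\nu\cap\TTT(\alpha)$ have size less than $\sigma$ for each $\alpha<\kappa$. Then there are $\gamma<\delta$ such that no element of $X_\gamma$ is below an element of $X_\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\delta\in E^\kappa_{\geq\sigma}$ satisfy $h(\delta)=\nu$. By \eqref{eq:level}, all elements of $X_\delta$ are tame. As $|X_\delta|<\cof(\delta)$, a single $\epsilon\in C_\delta$ witnesses this for all of them. By Lemma \ref{lem:split} and Fodor's lemma, the same $\epsilon$ is chosen for all $\delta$ in a stationary set $S$. Pick $\gamma<\delta$ in $S$ with $\gamma\not\prec\delta$.

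Suppose that some $s\in X_\gamma$ is below some $t\in X_\delta$. Then there are $m,n<\omega$ with $u_\gamma(\xi)+m=u_\delta(\xi)+n$ for all $\xi\in[\epsilon,\gamma)$. Since $\epsilon\in C_\gamma\cap C_\delta$, evaluating at $\epsilon$ gives $m=n$. Comparing zeros, we obtain $C_\gamma\setminus\epsilon\subseteq C_\delta$. Hence $\gamma\prec\delta$, a contradiction.
\end{proof}

Now let $\calG$ be a filter on a narrow set $Y$, and let $\seq{b_\alpha}{\alpha<\kappa}$ be a $\calG$-ascent path through $\TTT$. We claim that for every $\nu<\kappa$ there is $\alpha_\nu<\kappa$ with
\[
\Set{y\in Y}{b_{\alpha_\nu}(y)\text{ has a label in }A_\nu}\in\calG.
\]
If this fails for $\nu$, then each set $Z_\alpha=\Set{y}{b_\alpha(y)\in\TTT_\nu}$ meets every member of $\calG$. For $\gamma<\delta$, there is then $y\in Z_\delta$ with $b_\gamma(y)<_\TTT b_\delta(y)$, and $y\in Z_\gamma$ because $\TTT_\nu$ is downward closed. So the sets $X_\alpha=b_\alpha[Z_\alpha]$ contradict Claim \ref{cl:apart}.

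Let $k(y)$ be the label of $b_{\alpha_0}(y)$ if there is one, and any element of $I$ otherwise. Fix $\nu<\kappa$. For all $y$ in some member of $\calG$, the node $b_{\alpha_0}(y)$ has a label, the node $b_{\alpha_\nu}(y)$ has a label in $A_\nu$, and the two nodes are comparable. For these $y$, the labels agree and so $k(y)\in A_\nu$. Thus $k$ witnesses $\calF\leK\calG$, and (2) is proved.

Finally, a cofinal branch would be an ascent path for the filter on a one-element set. By (2), this would give a point in $\bigcap\calF$. Since $\calF$ is free, $\TTT$ is Aronszajn.
\end{proof}

\section{Spectra of ascent paths}

Theorem \ref{thm:main} reduces both classification results to the choice of a suitable filter. Note that no narrow filter is Kat\v{e}tov above $\calB_\kappa$. The tree associated with $\calB_\kappa$ therefore realizes the empty spectrum and the empty class, and we may ignore these cases below.

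\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $A=\Spec(\TTT)$, and fix a $\lambda$-ascent path $\seq{b^\lambda_\alpha}{\alpha<\kappa}$ for each $\lambda\in A$. For $\alpha<\beta<\kappa$, choose $f_{\alpha,\beta}\in\prod A$ such that $b^\lambda_\alpha(i)<_\TTT b^\lambda_\beta(i)$ whenever $f_{\alpha,\beta}(\lambda)\leq i<\lambda$. Let $P$ be the set of these functions.

Suppose that $P$ does not witness admissibility. Then there are $\mu\in R_\kappa\setminus A$, a set $B\subseteq A$ with increasing enumeration $\seq{\lambda_y}{y<\mu}$, and $g\in\prod B$ such that each $f\in P$ satisfies $f(\lambda_y)\leq g(\lambda_y)$ for all sufficiently large $y$. But then the maps $y\mapsto b^{\lambda_y}_\alpha(g(\lambda_y))$ form a $\mu$-ascent path, contrary to $\mu\notin A$.

Conversely, assume $\square(\kappa)$, and let $P$ witness that $A\neq\emptyset$ is admissible. We may assume that $P$ contains all finitely supported members of $\prod A$ and is closed under pointwise maxima of pairs. Let $I=\Set{\langle\lambda,i\rangle}{\lambda\in A,\ i<\lambda}$. The sets
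\[
I_f=\Set{\langle\lambda,i\rangle\in I}{i\geq f(\lambda)}\qquad(f\in P)
\]
form a base of a free, $\kappa$-generated filter $\calF$. By Theorem \ref{thm:main}, it suffices to show for $\mu\in R_\kappa$ that $\calF\leK\calB_\mu$ if and only if $\mu\in A$.

If $\mu\in A$, then $i\mapsto\langle\mu,i\rangle$ is a witness. Suppose that $\mu\notin A$, and let $k:\mu\to I$ be any function, say $k(y)=\langle\lambda_y,i_y\rangle$. Since $\mu$ is regular, there is a cofinal $Z\subseteq\mu$ on which $y\mapsto\lambda_y$ is constant or strictly increasing.

If it is constant with value $\lambda$, then $\lambda$ and $\mu$ are distinct regular cardinals, so $y\mapsto i_y$ is bounded below $\lambda$ on a cofinal subset of $Z$. Hence some finitely supported $f$ satisfies $k(y)\notin I_f$ for cofinally many $y$. If it is strictly increasing, we get $f\in P$ with the same property by applying admissibility to $B=\Set{\lambda_y}{y\in Z}$ and $g(\lambda_y)=i_y$. In neither case does $k$ witness $\calF\leK\calB_\mu$.
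\end{proof}

For the corollary, we need the following results of Shelah (see \cite{AM}). Let $A$ be a nonempty set of regular cardinals with $|A|<\min(A)$. Let $J_{<\kappa}$ and $J_{\leq\kappa}$ be the ideals of all $B\subseteq A$ such that every member of $\pcf(B)$ is less than $\kappa$, respectively at most $\kappa$. Then $\cof(\prod A)=\max\pcf(A)$, the product $\prod A$ is $\kappa^+$-directed modulo $J_{\leq\kappa}$, and $J_{\leq\kappa}$ is generated over $J_{<\kappa}$ by a single set. Moreover, if $\aleph_\omega$ is a strong limit, then $2^{\aleph_\omega}=\cof(\prod_{0<n<\omega}\aleph_n)$.

\begin{proof}[Proof of Corollary \ref{cor:spec}]
(1) If $\kappa<\aleph_\omega$, then $R_\kappa$ is finite and admissibility is vacuous. If $\kappa^{<\kappa}=\kappa$, let $P$ consist of all functions in $\prod A$ whose support has size less than $\kappa$.

(2) Here every infinite subset of $A$ has order type $\omega$. So $A$ is admissible if $\aleph_0\in A$. If $\cof(\prod A)\leq\kappa$, then a cofinal subset of $\prod A$ witnesses admissibility.

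Suppose that neither condition holds. Then $J_{<\kappa}$ is the ideal of finite sets and $A\notin J_{\leq\kappa}$. Let $B$ be the complement in $A$ of a generator of $J_{\leq\kappa}$ over $J_{<\kappa}$. Then $B$ is infinite and has no infinite subset in $J_{\leq\kappa}$. Hence any $\kappa$ members of $\prod B$ have an upper bound modulo finite sets, and $A$ is not admissible. The last assertion follows by considering $A=\Set{\aleph_n}{0<n<\omega}$ and its subsets.
\end{proof}

The obstruction in (2) is compatible with $\square(\aleph_{\omega+1})$. Start with a model of GCH and $\square_\mu$ in which $\mu$ is $(\mu+2)$-strong. The forcing of Gitik and Magidor \cite{GM} turns $\mu$ into a strong limit $\aleph_\omega$ with $2^{\aleph_\omega}=\aleph_{\omega+2}$. It preserves $\mu^+$, and therefore $\square_\mu$.

\begin{proof}[Proof of Theorem \ref{thm:filters}]
Lemma \ref{lem:basic} shows that (1) implies (2). Assume (2), with $\KK$ nonempty. Up to isomorphism, there are at most $\kappa$ narrow filters. Let $\seq{\calF_x}{x<\kappa}$ be members of $\KK$, on disjoint sets $I_x$, that represent all its isomorphism types. Let $I=\bigcup_x I_x$ and
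\[
\calF=\Set{A\subseteq I}{I\setminus A\text{ is narrow, and }A\cap I_x\in\calF_x\text{ for all }x<\kappa}.
\]
This is a free filter. It has size at most $\kappa$, because $I$ has only $\kappa$ narrow subsets. The inclusion maps witness $\calF\leK\calF_x$. By Theorem \ref{thm:main}, it remains to show that a narrow filter $\calG$ with $\calF\leK\calG$ belongs to $\KK$.

Let $k:Y\to I$ be a witness, and let $J=k[Y]$, a narrow set. Let $X$ be the set of $x$ such that $J$ meets every member of $\calF_x$. For $x\in X$, the trace $\calF'_x$ of $\calF_x$ on $J\cap I_x$ is Kat\v{e}tov above $\calF_x$, so it is in $\KK$. Put $J'=\bigcup_{x\in X}(J\cap I_x)$. If $B\subseteq J'$ satisfies $B\cap I_x\in\calF'_x$ for all $x\in X$, then $I\setminus(J\setminus B)\in\calF$, and hence $k^{-1}[B]\in\calG$. In particular $k^{-1}[J']\in\calG$, so $X\neq\emptyset$. After changing $k$ outside $k^{-1}[J']$, we see that $\calG$ is Kat\v{e}tov above the sum of the filters $\calF'_x$. This sum is narrow, so both it and $\calG$ belong to $\KK$.
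\end{proof}

The equivalence fails whenever $\aleph_1<\kappa<2^{\aleph_0}$. Take an ultrafilter $\calU$ on $\omega$ with no base of size less than $2^{\aleph_0}$, and let $\KK$ be the class of narrow filters above $\calU$. Then (2) holds. If (1) held, Lemma \ref{lem:basic}(2) would give a $\kappa$-generated filter above $\calU$. The image of a base of that filter under the witnessing map would be a base of $\calU$.

\section{Provable implications}

This section uses no square principle. The proof of Theorem \ref{thm:ascending} rests on the following lemma. The covers in its proof resemble the families of branches used by Sinapova \cite{Si} and Lambie-Hanson \cite{LH1}. The main point is that all covers at a given height can be shrunk into one small set.

Fix a $\kappa$-system $\seq{X_\alpha}{\alpha<\kappa}$ of width $\theta$. If $b$ is a set of points, let $b|\gamma$ be the part of $b$ on levels below $\gamma$. For $\delta\in\acc(\kappa)$, let $\Br_\delta$ consist of those sets $b|\delta$ that meet cofinally many levels below $\delta$, where $b$ is the set of predecessors of a point on a level $\geq\delta$. If two members of $\Br_\delta$ share a point, then they agree below it. Hence distinct members of $\Br_\delta$ are disjoint from some level below $\delta$ onwards.

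\begin{lemma}\label{lem:kernel}
If $(2^\theta)^+<\kappa$, then there are a set $Y$ of size at most $\theta$, an unbounded $U\subseteq\acc(\kappa)$, and maps $g_\delta:Y\to\Br_\delta$ for $\delta\in U$, such that the sets
\[
E(\gamma,\delta)=\Set{y\in Y}{g_\gamma(y)=g_\delta(y)|\gamma}\qquad(\gamma<\delta\text{ in }U)
\]
have the finite intersection property.
\end{lemma}

\begin{proof}
Let $\sigma=(2^\theta)^+$ and $\delta\in E^\kappa_\sigma$. A \emph{$\delta$-cover} is a set $Z\subseteq\Br_\delta$ of size at most $\theta$ such that $\bigcup Z$ meets $X_\xi$ for all sufficiently large $\xi<\delta$. Such sets exist. Indeed, the sets of predecessors of the points of $X_\delta$ together meet every lower level, and those that are bounded below $\delta$ can be discarded because $\cof(\delta)>\theta$.

\begin{claim}\label{cl:kernel}
There is $N_\delta\subseteq\Br_\delta$ of size at most $2^\theta$ such that $Z\cap N_\delta$ is a $\delta$-cover for every $\delta$-cover $Z$.
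\end{claim}

\begin{proof}[Proof of the Claim]
For a large regular $\chi$, take an elementary submodel $M$ of $\mathrm{H}(\chi)$ of size $2^\theta$ that is closed under $\theta$-sequences and contains $\delta$ and the system. Set $N_\delta=\Br_\delta\cap M$. Let $Z$ be a $\delta$-cover, and let $R=Z\cap M$. Then $R\in M$.

We recursively choose $\delta$-covers $Z_\eta\in M$, for $\eta<\theta^+$, such that the sets $Z_\eta\setminus R$ are pairwise disjoint. At stage $\eta$, the set $Q=\bigcup_{\zeta<\eta}Z_\zeta$ is an element and a subset of $M$. Thus $Z\cap Q\subseteq R$, and by elementarity some $\delta$-cover $Z_\eta\in M$ satisfies $Z_\eta\cap Q\subseteq R$.

Since $\cof(\delta)>\theta^+$, there is $\epsilon<\delta$ such that each $\bigcup Z_\eta$ meets all levels in $[\epsilon,\delta)$, and the members of $\bigcup_{\eta<\theta^+}Z_\eta$ are pairwise disjoint on these levels. Let $\xi\in[\epsilon,\delta)$. At most $\theta$ of these members meet $X_\xi$, so for some $\eta$ no member of $Z_\eta\setminus R$ does. Hence a member of $R$ meets $X_\xi$. This shows that $R$ is a $\delta$-cover.
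\end{proof}

The set $N_\delta$ has at most $2^\theta$ subsets of size at most $\theta$. So there is $\epsilon<\delta$ such that the members of $N_\delta$ are pairwise disjoint on the levels in $[\epsilon,\delta)$, and the union of every $\delta$-cover $Z\subseteq N_\delta$ meets all of these levels. By Fodor's lemma, one $\epsilon$ works for all $\delta$ in a stationary set $S\subseteq E^\kappa_\sigma$.

Let $\gamma<\delta$ be in $S$, and let $Z\subseteq N_\delta$ be a $\delta$-cover. The sets $b|\gamma$ with $b\in Z$ together meet all levels in $[\epsilon,\gamma)$, so those that belong to $\Br_\gamma$ form a $\gamma$-cover. By Claim \ref{cl:kernel}, the set $\Set{b|\gamma}{b\in Z}\cap N_\gamma$ is again a $\gamma$-cover. Covers are nonempty, so applying this finitely many times, from the top down, gives the following statement.
\begin{itemize}
\item[$(*)$] If $\delta\in S$, $F\subseteq S\cap(\delta+1)$ is finite and $Z\subseteq N_\delta$ is a $\delta$-cover, then some $b\in Z$ satisfies $b|\gamma\in N_\gamma$ for all $\gamma\in F$.
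\end{itemize}

Let $\delta_0=\min(S)$, and fix a $\delta$-cover $Z^\delta\subseteq N_\delta$ for each $\delta\in S$. There are at most $2^\theta$ possibilities for the set $\Set{b|\delta_0}{b\in Z^\delta}\cap N_{\delta_0}$, so it has a constant value $Y$ on an unbounded set $U\subseteq S$. For $\delta\in U$ and $y\in Y$, let $g_\delta(y)$ be the member $b$ of $N_\delta$ with $b|\delta_0=y$. It is unique because $y$ has points on levels above $\epsilon$.

Let $F\subseteq U$ be finite with maximum $\delta$. Apply $(*)$ to $F\cup\{\delta_0\}$ and $Z^\delta$ to obtain $b$. Then $y=b|\delta_0$ is in $Y$, and uniqueness gives $g_\gamma(y)=b|\gamma$ for all $\gamma\in F$. Hence $y\in E(\gamma,\gamma')$ for all $\gamma<\gamma'$ in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ascending}]
(1) The ranges of the maps in an ascent path form an ascending path. Conversely, apply Lemma \ref{lem:kernel} to a $\theta$-ascending path through $\TTT$, and let $\calU$ be an ultrafilter on $Y$ containing all the sets $E(\gamma,\delta)$. Given $\alpha<\kappa$ and $y\in Y$, let $\delta=\min(U\setminus(\alpha+1))$, and let $b_\alpha(y)$ be the unique node of $\TTT(\alpha)$ that lies below an element of the chain $g_\delta(y)$. This defines a $\calU$-ascent path. An injection of $Y$ into $\theta$ transfers $\calU$ to a Kat\v{e}tov equivalent ultrafilter on $\theta$.

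(2) Apply Lemma \ref{lem:kernel} to a system without cofinal branches. Consider the pairs $\langle U',\calF\rangle$ such that $U'\subseteq U$ is unbounded and $\calF$ is a filter on $Y$ containing $E(\gamma,\delta)$ for all $\gamma<\delta$ in $U'$. Choose one for which the least size $\chi$ of a generating set of $\calF$ is minimal. Then $\chi\leq2^\theta$. If $\chi$ were finite, there would be $y\in\bigcap\calF$, and $\bigcup_{\delta\in U'}g_\delta(y)$ would be a cofinal branch. So $\chi$ is infinite.

Let $\lambda=\cof(\chi)$, and write $\calF$ as the union of an increasing sequence $\seq{\calF_j}{j<\lambda}$ of filters with fewer than $\chi$ generators each. For $\gamma<\delta$ in $U'$, let $c(\gamma,\delta)$ be the least $j$ with $E(\gamma,\delta)\in\calF_j$. For $\alpha<\beta<\gamma$ in $U'$, we have
\[
E(\alpha,\beta)\cap E(\beta,\gamma)\subseteq E(\alpha,\gamma),\qquad
E(\alpha,\gamma)\cap E(\beta,\gamma)\subseteq E(\alpha,\beta).
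\]
So $c$ is subadditive, and it is unbounded by the minimality of $\chi$. Now identify $U'$ with $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inacc}]
A $\lambda$-ascent path through a $\kappa$-Aronszajn tree gives a $\kappa$-system of width $\lambda$ without cofinal branches. Conversely, if the narrow system property fails, then Theorem \ref{thm:ascending}(2) gives an unbounded subadditive coloring $c$ into a regular $\lambda<\kappa$. Since $\kappa$ is inaccessible, the tree $\TTT(c)$ of Lemma \ref{lem:coloring} is a $\kappa$-tree.
\end{proof}

\section{Consistency results}

We first show that the inequality $(2^\theta)^+<\kappa$ in Theorem \ref{thm:ascending}(1) cannot be replaced by $(2^\theta)^+\leq\kappa$.

\begin{theorem}\label{thm:sharp}
Assume CH. There is a $\sigma$-closed partial order with the $\aleph_2$-chain condition that adds an $\aleph_2$-Aronszajn tree with an $\aleph_0$-ascending path and with no $\calG$-ascent path for any filter $\calG$ on $\omega$.
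\end{theorem}

\begin{proof}
A \emph{node} is a triple $\langle\alpha,n,\iota\rangle\in\omega_2\times\omega\times\omega_1$. We call $\alpha$ its \emph{level} and $n$ its \emph{component}, and write $x_{\alpha,n}=\langle\alpha,n,0\rangle$. A condition $p\in\PPP$ consists of a countable $D_p\subseteq\omega_2$ and a countable tree $T_p$ of nodes with levels in $D_p$, subject to the following requirements:
\begin{enumerate}
\item A node of level $\beta$ has exactly one predecessor of each level in $D_p\cap\beta$ and no others. Comparable nodes have the same component.
\item $x_{\alpha,n}\in T_p$ for all $\alpha\in D_p$ and $n<\omega$.
\item If $\alpha<\beta$ are in $D_p$, then $x_{\alpha,n}$ is below $x_{\beta,n}$ for infinitely many $n$.
\end{enumerate}
Let $q\leq p$ if $D_p\subseteq D_q$ and $T_p$ is an induced suborder of $T_q$. Taking unions shows that $\PPP$ is $\sigma$-closed. Any $\gamma$ above a nonempty $D_p$ can be added to $D_p$: list $D_p$ as $\seq{\alpha_n}{n<\omega}$ with infinite repetitions, and put $x_{\gamma,n}$ above $x_{\alpha_n,n}$, using new nodes on the levels in between.

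Call $p_0,p_1,p_2$ \emph{aligned} if $D_{p_k}=r\cup D_k$, where the $D_k$ are nonempty and $r<D_0<D_1<D_2$, and if the order isomorphisms between the sets $D_{p_k}$, applied to first coordinates, are isomorphisms between the trees.

\begin{claim}\label{cl:amalg}
Aligned conditions have a common extension $q$ such that $T_q$ contains no chain $t_0<t_1<t_2$ in which each $t_k$ is a node of $T_{p_k}$ with level in $D_k$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\alpha\in D_k$ and $\beta\in D_l$ with $k<l$. Comparing $\alpha$ with the copy of $\beta$ in $D_k$, we see from (3) that for infinitely many $n$, the nodes $x_{\alpha,n}$ and $x_{\beta,n}$ have the same predecessors on the levels in $r$. For the countably many pairs $\langle\alpha,\beta\rangle$, choose pairwise disjoint infinite sets $N(\alpha,\beta)$ of such $n$.

To merge the three trees, we must give each node $s\in T_{p_l}$ of level $\min(D_l)$ predecessors on the levels in $\bigcup_{k<l}D_k$. We do so first for $l=1$ and then for $l=2$. If the component $n$ of $s$ is in some $N(\alpha,\beta)$ with $\beta\in D_l$, and $s\leq x_{\beta,n}$, put $s$ above $x_{\alpha,n}$ and use new nodes on the levels in between. Otherwise, insert a chain of new nodes between $s$ and its predecessors in $T_{p_l}$. The result is a condition extending each $p_k$. In each component, the first alternative is used for at most one node $s$. A chain $t_0<t_1<t_2$ as in the claim would require it for two.
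\end{proof}

By CH and the $\Delta$-system lemma, among any $\aleph_2$ distinct conditions there are three that are aligned. So $\PPP$ has the $\aleph_2$-chain condition. The generic tree has levels of size at most $\aleph_1$, indexed by an unbounded subset of $\omega_2$, and the nodes $x_{\alpha,n}$ form an $\aleph_0$-ascending path.

Suppose that $p$ forces that the maps $\dot b_\alpha$ form an ascent path for a filter on $\omega$. For each $\eta<\omega_2$, use $\sigma$-closure to find $p_\eta\leq p$, a level $\alpha_\eta\in D_{p_\eta}\setminus\eta$ and $f_\eta:\omega\to T_{p_\eta}$ such that $p_\eta$ forces $\dot b_{\alpha_\eta}=\check f_\eta$. Choose three of these conditions that are aligned, with the levels $\alpha_\eta$ outside the root $r$. By Claim \ref{cl:amalg}, a common extension forces that there is no $y<\omega$ for which the three nodes $f_\eta(y)$ form a chain. This is impossible, since any two members of a filter intersect. By Lemma \ref{lem:basic}(3), the tree also has no cofinal branch.
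\end{proof}

We finish with Theorem \ref{thm:TP}. The \emph{strong tree property} at $\kappa$ states the following. Let $\Lambda\geq\kappa$, and suppose that each $z\subseteq\Lambda$ of size less than $\kappa$ is assigned a nonempty $L_z\subseteq\mathcal{P}(z)$ of size less than $\kappa$, with $a\cap z\in L_z$ whenever $z\subseteq z'$ and $a\in L_{z'}$. Then some $b\subseteq\Lambda$ satisfies $b\cap z\in L_z$ for all $z$.

Our model is the intersection of a decreasing sequence of Cohen extensions. Claim \ref{cl:intersection} below is an instance of a theorem of Sakarovitch; see \cite[Sections 2 and 4]{RYY}, where such intersections are used to produce ascent paths. Claim \ref{cl:thin} combines it with Silver's splitting argument.

\begin{proof}[Proof of Theorem \ref{thm:TP}]
Let $\QQQ$ consist of the partial functions from $\lambda\times\kappa$ to $2$ of size less than $\kappa$. This is a copy of $\Add(\kappa,1)$, and it preserves cofinalities. For $q\in\QQQ$ and $j<\lambda$, let $q^j$ be the restriction of $q$ to $[j,\lambda)\times\kappa$, and let $\QQQ_j=\Set{q^j}{q\in\QQQ}$. Let $H$ be $\QQQ$-generic over $\VV$, put $H_j=H\cap\QQQ_j$, and define
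\[
G=\Set{q\in\QQQ}{q^j\in H\text{ for some }j<\lambda}.
\]
The intermediate model $W=\VV[G]$ is a cofinality-preserving forcing extension of $\VV$, and $W\subseteq\VV[H_j]$ for all $j<\lambda$. All of these models have the same sequences of ordinals of length less than $\kappa$.

\begin{claim}\label{cl:intersection}
A set $b$ of ordinals that belongs to every $\VV[H_j]$ belongs to $W$.
\end{claim}

\begin{proof}[Proof of the Claim]
Choose a $\QQQ_j$-name $\dot b_j$ for $b$ for each $j<\lambda$. By the closure of $\QQQ$, the sequence of these names is in $\VV$. Some $p\in H$ forces that they all have the same value. We show that $\xi\in b$ if and only if some $q\leq p$ in $G$ forces $\check\xi\in\dot b_0$. The forward implication holds because $H\subseteq G$. Conversely, given such a $q$, take $j$ with $q^j\in H$. Then $q$ forces $\check\xi\in\dot b_j$. As $\dot b_j$ is a $\QQQ_j$-name, so does $q^j$, and hence $\xi\in b$.
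\end{proof}

\begin{claim}\label{cl:thin}
Let $b\in\VV[H]$ be a subset of an ordinal $\Lambda$. Suppose that $W$ contains a function assigning to each countable $z\subseteq\Lambda$ a set $L_z$ of size less than $\kappa$ with $b\cap z\in L_z$. Then $b\in W$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise $b\notin\VV[H_j]$ for some $j$. The model $\VV[H]$ is a $\sigma$-closed forcing extension of $\VV[H_j]$. Work in $\VV[H_j]$, below a condition $r_\emptyset$ forcing that a name $\dot b$ for $b$ denotes a new set and that $\dot b\cap z\in L_z$ for all countable $z$. For $s\in{}^{<\omega}2$, choose an ordinal $\xi_s$ and conditions $r_{s^\frown0},r_{s^\frown1}\leq r_s$ that decide the statement $\check\xi_s\in\dot b$ in opposite ways. Let $z$ be the set of all $\xi_s$. Each branch of this tree of conditions has a lower bound deciding $\dot b\cap z$, and different branches give different values. Thus $|L_z|\geq2^{\aleph_0}=\kappa$, a contradiction.
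\end{proof}

Let $\TTT\in W$ be a $\kappa$-tree with underlying set $\kappa$. By hypothesis, it has a downward closed cofinal branch $b$ in $\VV[H]$. For countable $z\subseteq\TTT$, let $\alpha$ be the least level above all nodes of $z$, and let $L_z$ consist of the sets $\Set{s\in z}{s<_\TTT t}$ for $t\in\TTT(\alpha)$. Claim \ref{cl:thin} gives $b\in W$, and this proves (1). If the strong tree property holds in $\VV[H]$, then Claim \ref{cl:thin} directly transfers it to $W$.

For (2), work in $W$ and choose $p_\alpha\in G$ with domain $\lambda\times\alpha$ for each $\alpha<\kappa$. For $\alpha<\beta$, let $c(\alpha,\beta)$ be the least $j<\lambda$ with $p_\alpha^j\subseteq p_\beta$. This coloring is subadditive. Suppose that it is bounded by $j$ on the pairs from an unbounded set $U\in W$. Then $x=\bigcup_{\alpha\in U}p_\alpha^j$ is a function in $W$. Since $\kappa$ is regular in $\VV[H]$, there is $j'\geq j$ with $p_\alpha^{j'}\in H$ for unboundedly many $\alpha\in U$. So $x$ agrees with $\bigcup H$ on $\{j'\}\times\kappa$. But this part of $\bigcup H$ is Cohen generic over $\VV[H_{j'+1}]$, which contains $x$. This contradiction shows that $c$ is unbounded in $W$, and Lemma \ref{lem:coloring} gives (2).
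\end{proof}

If $\lambda^+<\kappa$, then the functions $t^j_\beta$ of Lemma \ref{lem:coloring}, regarded as subsets of $\beta\times\lambda$, form a narrow concrete system in the sense of \cite{LH2,Ad}. The tree that they generate has no cofinal branch. Hence the two-cardinal narrow system property studied in those papers also fails at $\kappa$ in $W$.

\end{document}
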